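# Inference for Low-rank Tensors at the Statistical Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sin Θ loss of singular subspace estimates in Gaussian tensor PCA with dimension $p$, Tucker rank $r$ and signal-to-noise ratio $\lambda/\sigma$. Xia, Zhang and Zhou proved that this loss is asymptotically normal when $\lambda/\sigma\gg\kappa^3(pr)^{3/4}$ and $r^3\ll p$, where $\kappa$ is the condition number. We prove normality for the maximum likelihood estimator, at the optimal Berry–Esseen rate $p^{-1/2}$, whenever $\lambda/\sigma\ge C(\sqrt p+r)$ and for every $\kappa$. For $r\le\sqrt p$ this is the information-theoretic threshold up to a constant. On that whole range we construct data-driven confidence regions with coverage error $O(p^{-1/2})$. We also show that the uncorrected statistic of Xia, Zhang and Zhou is asymptotically standard normal, in the worst case, exactly when $\lambda/\sigma\gg p^{3/4}r^{1/4}$.

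## 1. Introduction

In tensor PCA one observes
$$A=T+Z\in\mathbb R^{p_1\times p_2\times p_3},$$
where $T$ has known Tucker rank $(r_1,r_2,r_3)$ and $Z$ has independent $N(0,\sigma^2)$ entries. The targets are the singular subspaces $U_j$ of $T$. Let $p$ and $r$ be the largest dimension and rank, and let $\lambda$ be the least nonzero singular value of the three matricizations of $T$.

Estimation is well understood when $r\lesssim\sqrt p$. The statistical threshold for $\lambda/\sigma$ is $\sqrt p$, and polynomial-time methods succeed from $p^{3/4}$ on [20]. Inference has needed more. Theorem 1 of Xia, Zhang and Zhou [18] approximates the law of $\|\sin\Theta(\hat U_j,U_j)\|_{\rm F}^2$ by a normal law with error of order
$$\frac{\kappa^6(pr)^{3/2}}{(\lambda/\sigma)^2}+\frac{\kappa^2\sqrt{p\log p}}{\lambda/\sigma}+\frac{r^{3/2}}{\sqrt p}.\tag{1.1}$$
This does not reach the computational threshold, and it restricts both the rank and the condition number. We close the gap between inference and estimation.

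### 1.1 Summary of the Main Results

None of the following results depends on $\kappa$.

1. If $\lambda/\sigma\ge C(\sqrt p+r)$, the standardized loss of the maximum likelihood estimator (MLE) is within $C/\sqrt p$ of normal (Theorem 1).
2. For the two-iteration estimator of [18], with $p_j-r_j$ in place of $p_j$ in the normalization, (1.1) improves to
$$\frac1{\sqrt p}+\frac{\sqrt{pr}\,(p+r^2)}{(\lambda/\sigma)^2}.$$
For $r\le\sqrt p$ the second term cannot be improved (Theorem 2).
3. If $r\le\sqrt p$ and $\lambda/\sigma\ge C\sqrt p$, a degrees-of-freedom correction gives confidence regions with coverage error $C/\sqrt p$. They require no knowledge of $\sigma$ or of the singular values, and no sample splitting (Theorem 3).

### 1.2 Related Prior Work

The closest work is [18]. Later papers treat other functionals. Agterberg and Zhang [2] study rows and entries under heteroskedastic noise when $\lambda/\sigma\gtrsim p^{3/4}\sqrt{\log p}$. Xu, Chen and Han [19] study linear forms, and Ma and Xia [12] do so in tensor completion. Agterberg [1] proves a limit theorem for the sin Θ loss in a common subspace model, under conditions on rank and condition number. For the matrix problem see [4, 17].

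At the scale $\lambda/\sigma\asymp\sqrt p$, first-order limits of the overlap are available for rank-one signals [10, 14]. We know of no earlier normal approximation of the Tucker loss at this scale.

Several of our tools are borrowed. The geometry of the Tucker manifold is from [9, 11]. We use Weyl's tube formula [16] much as the Kac–Rice formula is used for spiked tensor landscapes [3]. The normal approximations rest on the methods of Chatterjee [7] and Nourdin and Peccati [13]. Degrees-of-freedom corrections, and studentization by the second-order Stein formula, were developed for regression by Bellec and Zhang [5, 6].

### 1.3 Organization

Section 2 fixes notation. Section 3 states the results and sketches the proofs. Section 4 lists what remains open. The appendix contains the proofs.

## 2. Notation and Preliminaries

For a tensor $Y$, let $Y_j$ be its mode-$j$ matricization. We identify $Y$ with $Y_1$ when convenient. For a triple of matrices $F=(F_1,F_2,F_3)$, write $F\cdot Y=Y\times_1F_1\times_2F_2\times_3F_3$.

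The Frobenius, spectral, nuclear and Hilbert–Schmidt norms are $|\cdot|=\|\cdot\|_{\rm F}$, $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_{\rm HS}$. The pseudoinverse of $B$ is $B^+$, and its transpose is $B^{+\top}$. Projectors are orthogonal, and $D$ denotes the derivative. For a random variable $\zeta$, put $d_K(\zeta)=\sup_x|\mathbb P(\zeta\le x)-\Phi(x)|$.

Let $T_j=U_j\Lambda_jV_j^\top$ be the compact SVD and $\Pi_j=I-U_jU_j^\top$. We state results for mode 1, and set
$$q=p+r^2,\qquad \epsilon=\frac{\sigma\sqrt q}{\lambda},\qquad n=p_1-r_1,$$
$$\mu=n\sigma^2\|\Lambda_1^{-1}\|_{\rm F}^2,\qquad s=\sqrt{2n}\,\sigma^2\|\Lambda_1^{-2}\|_{\rm F}.$$
**Throughout, $p_j-r_j\ge c_0p$ for all $j$, and $p\ge C_0$.** The constants $c,C,C_0$ depend only on $c_0$ and, where it is used, on Assumption 1 below.

The tensors of Tucker rank exactly $(r_1,r_2,r_3)$ form a manifold $\mathbb M$ of dimension $d\le4rq$. Let $\overline{\mathbb M}$ be the set of tensors of at most this rank. For $X\in\mathbb M$, put $P_j=X_jX_j^+$ and $Q_j=X_j^+X_j$, and let $\lambda_X$ be the least nonzero singular value of the $X_j$. The tangent space $\mathbb T=\mathbb T_X$ is the orthogonal sum [11] of
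$$\mathbb T_0=\{Y:Y=P\cdot Y\},\qquad \mathbb T_j=\{Y:Y_j=P_j^\perp Y_jQ_j\},\quad j=1,2,3.$$
In particular, every $Y$ with $Y_j=Y_jQ_j$ is tangent.

For $\xi=\xi^0+\dots+\xi^3\in\mathbb T$, put $\Delta_j=(\xi^j)_jX_j^+$ and
$$\phi(\xi)=(I+\Delta_1,I+\Delta_2,I+\Delta_3)\cdot(X+\xi^0).$$
This polynomial chart satisfies $|\phi(\xi)-X-\xi|\le C|\xi|^2/\lambda_X$ for $|\xi|\le\lambda_X$. For $N\perp\mathbb T$, the Weingarten map $S=S_X(N)$ is the Hessian at zero of $\xi\mapsto\langle N,\phi(\xi)\rangle$. Its four diagonal blocks vanish, because $\phi$ is affine in each $\xi^j$.

## 3. Inference for Tucker Low-rank Tensor PCA

### 3.1 Estimating Procedure

The MLE $\hat T=\pi(A)$ is a nearest point to $A$ in $\overline{\mathbb M}$. Let $\hat U_j$ contain the leading $r_j$ left singular vectors of $\hat T_j$.

Power iteration [8, 18] takes $\hat U_j^{(t+1)}$ to be the leading $r_j$ left singular vectors of $(A\times_{k\ne j}\hat U_k^{(t)\top})_j$. We write
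$$L=\|\sin\Theta(\hat U_1,U_1)\|_{\rm F}^2,\qquad L^{(t)}=\|\sin\Theta(\hat U_1^{(t)},U_1)\|_{\rm F}^2.$$
The initialization condition of [18] is the following.

**Assumption 1.** With probability at least $1-C_1e^{-c_1p}$, we have $\max_j\|\sin\Theta(\hat U_j^{(0)},U_j)\|\le C_2\sigma\sqrt p/\lambda$.

**Proposition 1.** Let $\epsilon\le c$. With probability at least $1-Ce^{-p/2}$, every initialization with
$$\theta_0:=\max_j\|\sin\Theta(\hat U_j^{(0)},\hat U_j)\|\le c\min\{1,(\epsilon\sqrt r)^{-1}\}$$
satisfies, for all $t\ge1$,
$$\rho_t:=\max_j\|(I-\hat U_j^{(t)}\hat U_j^{(t)\top})\hat T_j\|_{\rm F}\le C\sigma\sqrt{qr}\,\theta_0\,(C\epsilon)^{t-1}.$$

When $r\le\sqrt p$ and $\lambda/\sigma\ge Cp^{3/4}$, Assumption 1 can be met in polynomial time [18, 20]. In that regime, power iteration therefore converges geometrically to the MLE.

### 3.2 Normal Approximation of the Loss

**Theorem 1 (Normality at the statistical threshold).** If $\lambda/\sigma\ge C_0(\sqrt p+r)$, then
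$$d_K\Big(\frac{L-\mathbb EL}{\sqrt{\operatorname{Var}L}}\Big)\le\frac C{\sqrt p},$$
$$\Big|\frac{\mathbb EL}\mu-1\Big|\le C(\epsilon^2+e^{-cp}),\qquad \Big|\frac{\sqrt{\operatorname{Var}L}}s-1\Big|\le C(\epsilon+e^{-cp}).$$
With probability at least $1-Ce^{-p/2}$, the MLE is unique and $\max_j\|\sin\Theta(\hat U_j,U_j)\|\le C\sigma\sqrt p/\lambda$.

**Remark 1.** The rate $p^{-1/2}$ is optimal. For $r=1$ and $\lambda/\sigma\to\infty$, the variable $\lambda^2L/\sigma^2$ tends to $\chi_n^2$, whose distance from normality has order $n^{-1/2}$. For $r\le\sqrt p$, the signal condition is of the order below which no estimator is consistent [20].

**Theorem 2 (When no correction is needed).**

(a) Under Assumption 1, for every $t\ge2$,
$$d_K\Big(\frac{L^{(t)}-\mu}s\Big)\le C\Big(\frac1{\sqrt p}+\epsilon^2\sqrt{pr}\Big).$$

(b) Suppose $p_j=p$, $r_j=r\le\sqrt p$ and $\Lambda_j=\lambda I$ for all $j$, and $\lambda/\sigma\ge C_0\sqrt p$. Then
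$$d_K\Big(\frac{L-\mu}s\Big)\ge c\min\Big\{1,\frac{p^{3/2}r^{1/2}}{(\lambda/\sigma)^2}\Big\}-\frac C{\sqrt p}.$$

**Remark 2.** The MLE is an admissible initialization and a fixed point of the iteration, so (b) shows that (a) is sharp. In particular, the uncorrected statistic fails at $\lambda/\sigma=Cp^{3/4}$, already for $r=1$. Using $p_1$ instead of $n$, as in [18], adds $Cr^{3/2}/\sqrt p$ to the bound in (a). This accounts for the last term of (1.1).

### 3.3 Data-driven Confidence Regions

Put $\hat\sigma^2=\|A-\hat T\|_{\rm F}^2/(p_1p_2p_3)$. Define a degrees-of-freedom matrix $H$ and a corrected pseudoinverse $w$ by
$$H_{ab}=\sum_l\frac{\partial(\hat T_1)_{al}}{\partial(A_1)_{bl}},\qquad \Gamma=\hat\sigma^2\hat T_1^+H\hat T_1^{+\top},\qquad w=\hat T_1^{+\top}(I-\Gamma)^{-1}.$$
Let $Dw$ be the Jacobian of $A\mapsto w$, with $\hat\sigma$ held fixed. These quantities are explicit given $A$ and $\hat T$, because $D\pi=(I-S)^{-1}P_{\mathbb T}$ with $S=S_{\hat T}(A-\hat T)$. On the exceptional event where they are undefined, define them arbitrarily.

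For a candidate $U'\in\mathbb R^{p_1\times r_1}$ with orthonormal columns, let $\Pi'=I-U'U'^\top$ act on mode 1. Set
$$\delta(U')=\langle\hat T_1,\Pi'w\rangle-\hat\sigma^2\operatorname{tr}(\Pi'Dw),$$
$$\Omega(U')=\hat\sigma^2\|\Pi'w\|_{\rm F}^2+\hat\sigma^4\operatorname{tr}\{(\Pi'Dw)^2\}.$$
Finally, put $\hat\mu=-\delta(\hat U_1)$ and $\hat s=\sqrt{2n}\,\hat\sigma^2\|\hat\Lambda_1^{-2}\|_{\rm F}$, where $\hat\Lambda_1$ holds the nonzero singular values of $\hat T_1$.

**Theorem 3 (Inference at the statistical threshold).** Let $r\le\sqrt p$ and $\lambda/\sigma\ge C_0\sqrt p$.

(a) We have
$$\sup_x\big|\mathbb P\big(\delta(U_1)\le x\sqrt{\Omega(U_1)_+}\big)-\Phi(x)\big|\le C/\sqrt p.$$

(b) With probability at least $1-C/p$, simultaneously for all $U'$, with $L'=\|\sin\Theta(\hat U_1,U')\|_{\rm F}^2$,
$$|\delta(U')-(L'-\hat\mu)|+\sqrt{\Omega(U')_+}\le C(L'+\hat\mu)/\sqrt p.$$

(c) We have
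$$d_K\big((L-\hat\mu)/\hat s\big)\le C\big(p^{-1/2}+\epsilon+\epsilon^2r^{3/2}p^{-1/2}\big).$$

**Corollary 1.** Under these conditions, fix $\alpha\in(0,1)$ and let $z_\alpha=\Phi^{-1}(1-\alpha)$. The region
$$\mathrm{CR}_\alpha=\{U':\delta(U')\le z_\alpha\sqrt{\Omega(U')_+}\}$$
covers $U_1$ with probability $1-\alpha+O(p^{-1/2})$. For large $p$, with probability at least $1-C/p$, it lies between the sin Θ balls around $\hat U_1$ of squared radii $\hat\mu(1\pm C_\alpha p^{-1/2})$.

The ball $\{U':L'\le\hat\mu+z_\alpha\hat s\}$ is itself asymptotically exact if $\lambda/\sigma\gg\sqrt p+p^{1/4}r^{3/4}$. This includes the whole regime $\lambda/\sigma\ge Cp^{3/4}$, $r\le\sqrt p$.

### 3.4 Proof Sketch

Take $\sigma=1$. We avoid a perturbation series, since the effective expansion parameter $\epsilon$ need not tend to zero. We show instead that $\pi$ is a smooth map on a set of overwhelming probability, and then apply Gaussian calculus.

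The key quantity measures the energy gained per added direction when the fitted subspaces are enlarged:
$$[Y]_X=\sup_E\frac{|(P+E)\cdot Y-P\cdot Y|}{(\sum_j\operatorname{rank}E_j)^{1/2}}.$$
Here $E$ ranges over nonzero triples of projectors $E_j\preceq P_j^\perp$ of rank at most $r$. This seminorm satisfies
$$[Y]_X\le|Y|,\qquad [Y]_X\le\max_j\|P_j^\perp Y_j\|,\qquad [P_{\mathbb T}^\perp Y]_X\le[Y]_X.\tag{3.1}$$
The last bound holds because $P\cdot{}$ and $(P+E)\cdot{}$ commute with $P_{\mathbb T}$.

**Lemma 1.** Let $X\in\mathbb M$ and $N\perp\mathbb T_X$.

(a) For projectors $F_j$ of rank at most $2r$, $\;|F\cdot N|^2\le C[N]_X^2\sum_j|P_j^\perp F_j|^2$.

(b) For all $X'\in\overline{\mathbb M}$, $\;|\langle N,X'\rangle|\le C[N]_X|X'-X|^2/\lambda_X$.

(c) $\|S_X(N)\|\le C[N]_X/\lambda_X$ and $\|S_X(N)\|_{\rm HS}\le C\sqrt r\,|N|/\lambda_X$.

(d) For $a\in\mathbb R^{p_1}$ and $\iota_aY=a^\top Y_1$, $\;\|\iota_aP_{\mathbb T}\|_{\rm HS}^2\le r^2|a|^2+2p|X_1^\top a|^2/\lambda_X^2$.

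**Lemma 2.** For fixed $X\in\mathbb M$ and $t\ge0$, $\;\mathbb P([Z]_X>C\sqrt q+t)\le e^{-t^2/2}$.

By Lemma 1(b), a critical point with a small residual seminorm is the global minimizer. The difficulty is to apply Lemma 2 at the random point $\hat T$, where a union bound would lose a power of $r$. We condition on $\hat T$ through the tube formula, and close the argument by continuity in the noise level.

For Theorem 3, the point is that $\delta(U_1)$ is a Gaussian divergence when $\sigma$ is known. The correction $\Gamma$ is chosen so that this divergence nearly equals $L-\hat\mu$.

## 4. Discussion

For $r\le\sqrt p$, inference on the singular subspaces requires no more signal than estimation, up to a constant. The threshold $p^{3/4}r^{1/4}$ marks the point below which the centering must be corrected.

Several questions are not settled here. We do not determine the best constant $C_0$, and we do not claim that $\lambda/\sigma\gtrsim r$ is necessary when $r\gg\sqrt p$. Below $p^{3/4}$, our method for computing the MLE needs a warm start. The proofs use Gaussian noise essentially, and we do not treat tensor regression.

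## Appendix A. Proofs

Set $\sigma=1$, and drop the index 1 from $U,\Lambda,V,\Pi$. Put $m=|\Lambda^{-1}|^2$. Then $\mu=nm$, $m\le Cs\sqrt{r/p}$ and $\|\Lambda^{-2}\|\le Cs/\sqrt p$.

We use Gaussian concentration, isoperimetry and the Poincaré inequality freely. For a vector field $v$, write $\boldsymbol\delta(v)=\langle Z,v\rangle-\operatorname{tr}Dv$. For smooth $f$ and $v$ of polynomial growth, Stein's identities [5] are
$$\mathbb E[f\,\boldsymbol\delta(v)]=\mathbb E\,Df[v],\qquad \mathbb E\,\boldsymbol\delta(v)^2=\mathbb E\big[|v|^2+\operatorname{tr}\{(Dv)^2\}\big].$$

### A.1 Localization of the MLE

For $K\ge1$, let $\mathcal G(K)$ consist of the tensors $X+N$ with $X\in\mathbb M$, $N\perp\mathbb T_X$ and, for all $j$,

- (G1) $\|\Pi_jX_j\|\le K\sqrt p$;
- (G2) $\|\Lambda_j^{-1}U_j^\top X_j-V_j^\top\|\le K\epsilon$;
- (G3) $[N]_X\le K\sqrt q$.

**Proposition 2.** There is a constant $K_0$ such that, if $\epsilon\le c$, then $\mathbb P(T+\tau Z\in\mathcal G(K_0))\ge1-Ce^{-p/2}$ for every $\tau\in(0,1]$.

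*Step 1: deterministic consequences.* Let $A=X+N\in\mathcal G(K)$, with $K\epsilon$ small. Put
$$M=\Lambda^{-1}U^\top X_1,\qquad W=\Pi X_1M^+.$$
By (G2), $M$ has full row rank, so $X_1=(U\Lambda+W)M$ and $P_1^\perp U\Lambda=-P_1^\perp W$. Arguing likewise in each mode, and using Lemma 1(c),
$$\lambda_X\ge\lambda/2,\qquad \|W\|\le2K\sqrt p,\qquad \|P_j^\perp T_j\|\le2K\sqrt p,\qquad \|S\|\le CK\epsilon.\tag{A.1}$$

For any $A'$ and any nearest point $X'=\pi(A')$, Lemma 1(b) gives
$$|X'-X|^2\le2\langle A'-X,X'-X\rangle\le2|A'-A||X'-X|+CK\epsilon|X'-X|^2.$$
Hence $X=\pi(A)$ is the unique nearest point, and
$$|\pi(A')-\pi(A)|\le3|A'-A|.\tag{A.2}$$
By the implicit function theorem, $\pi$ is smooth near $A$. Its Jacobian is
$$R=(I-S)^{-1}P_{\mathbb T}=P_{\mathbb T}+S+SRS.$$

Now suppose $|A'-A|\le2\sqrt p$. By (A.2), $X'$ belongs to $\mathbb M$ and satisfies (G1) and (G2) with $K+6$. Its residual $N'$ is normal to $\mathbb M$ at $X'$. Also $|N'-N|\le8\sqrt p$ and $|P_j^\perp P_j'|\le1$. Lemma 1(a) with $F=P'+E$ therefore gives $[N']_{X'}\le CK\sqrt q$. Thus **the $2\sqrt p$-neighborhood of $\mathcal G(K)$ lies in $\mathcal G(CK)$.**

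*Step 2: a cutoff.* Let $A=T+\tau Z$, and assume for now that $\mathbb P(A\in\mathcal G(K_0))\ge1/2$. Let $\mathcal N$ be the open $2\sqrt p$-neighborhood of $\mathcal G(K_0)$. Then $\mathcal N\subset\mathcal G(K_1)$ with $K_1=CK_0\ge K_0$.

Mollifying an indicator with a radial kernel gives a smooth $\chi$ with values in $[0,1]$, supported in $\mathcal N$ and equal to 1 on the $\sqrt p$-neighborhood of $\mathcal G(K_0)$. Its derivatives of each fixed order are polynomially bounded in $p$. By isoperimetry, $\mathbb P(\chi\ne1)\le e^{-p/2}$.

The set $\mathcal N$, the function $\chi$ and the law of $A$ are invariant under the reflection $I-2\Pi_j$ in mode $j$. Terms containing $1-\chi$ or a derivative of $\chi$ will always be polynomially bounded relative to the scale at hand. We record them by a factor $e^{-cp}$.

In Steps 3–5, $C$ does not depend on $K_0$. We take $\epsilon$ small and $p$ large in terms of $K_0$.

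*Step 3: improving (G1).* For unit vectors $a,b$, the function $a^\top\Pi X_1Vb$ is 3-Lipschitz on $\mathcal N$ and odd under the mode-1 reflection. It has an odd 3-Lipschitz extension, which has mean zero. Concentration and a net over $(a,b)$ give $\|\Pi X_1V\|\le C\sqrt p$ with probability at least $1-Ce^{-p/2}$.

Since $\Pi X_1=WM$ and $\|MV-I\|\le K_1\epsilon$, the same bound holds for $\|\Pi X_1\|$. The other modes are identical.

*Step 4: improving (G2).* Fix a unit vector $a\in\mathbb R^{r_1}$ and let $y=a^\top(M-V^\top)$. By Lemma 1(d), $\|Dy\|_{\rm HS}\le C\epsilon$ on $\mathcal N$. The Poincaré inequality gives
$$\mathbb E|\chi y-\mathbb E\chi y|^2\le C\epsilon^2.$$

By the reflections in modes 2 and 3, $\mathbb E\chi y$ lies in the range of $U_2\otimes U_3$. Take a unit vector $b$ in that range, and define a tensor $\xi$ by $\xi_1=U\Lambda^{-1}ab^\top$. Since $X=P\cdot A$,
$$yb=\langle X-T,\xi\rangle=\langle P\cdot T-T,\xi\rangle+\tau\langle Z,P\cdot\xi\rangle.$$
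The first term on the right equals
$$-a^\top\Lambda^{-1}U^\top P_1^\perp T_1(P_2\otimes P_3)b-a^\top V^\top(I-P_2\otimes P_3)b.$$
By (A.1), it is $O(K_1^2\epsilon^2)$.

For the second term we use Stein's identity, so we must bound the divergence of $P\cdot\xi$. In the direction $Y$, put $\dot X=RY$. Then $\dot P_k=\Delta_k+\Delta_k^\top$ with $\Delta_k=P_k^\perp\dot X_kX_k^+$.

Since $R=RP_{\mathbb T}$, we may project the output onto $\mathbb T$ when computing a trace. The contribution of $\Delta_k$ is thus the trace of $Y\mapsto P_k^\perp(RY)_kX_k^+\xi_kQ_k$. This is at most $Cp\|X_k^+\xi_kQ_k\|_*$ in absolute value. We claim that $\|X_k^+\xi_kQ_k\|_*\le C/\lambda^2$.

- For $k=1$, this holds because $\xi_1$ has rank one and $|\xi|\le1/\lambda$.
- For $k\ne1$, the matrix $\xi_kX_k^\top$ is a product of matrix reshapings of $b$ and $M^\top a$. So $\|\xi_kX_k^\top\|_*\le2$, and the claim follows from $Q_k=X_k^\top X_k^{+\top}$.

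The contribution of $\Delta_k^\top$ depends on $Y$ only through $X_k^{+\top}\dot X_k^\top P_k^\perp U_k$. It is therefore the trace of a map of rank at most $r^2$ and norm at most $C/\lambda^2$.

The divergence is thus $O(\epsilon^2)$, and we have proved
$$\|\mathbb E\chi(M-V^\top)\|\le CK_1^2\epsilon^2+\epsilon e^{-cp}.\tag{A.3}$$
Consequently $\mathbb E\chi|y|\le C\epsilon$. The function $|y|$ is $3/\lambda$-Lipschitz on $\mathcal N$. Concentration of a Lipschitz extension and a net over $a$ give $\|M-V^\top\|\le C\epsilon$ with probability at least $1-Ce^{-p/2}$.

So (G1) and (G2) hold with this probability for a constant $K'$ that does not depend on $K_0$.

*Step 5: improving (G3).* By Step 1, the map $(X,N)\mapsto X+N$ parametrizes $\mathcal G(K_1)$ injectively. By the tube formula [16], its Jacobian is $e^{g(N)}$, where $g(N)=\log\det(I-S_X(N))$.

Condition on $A\in\mathcal G(K_1)$ and on $X$. The law of $N$ is then proportional to $\mathbf 1_{\mathcal C}\,e^g\,d\gamma$. Here $\gamma$ is the law of $P_{\mathbb T}^\perp(T+\tau Z)$ with $X$ fixed, and $\mathcal C$ is the convex set $\{[N]_X\le K_1\sqrt q\}$.

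Suppose $X$ satisfies (G1) and (G2) with $K'$. By (3.1), (A.1) and Lemma 2, we can choose the constant $K_0\ge K'$ so that $\mathcal B=\{[N]_X>K_0\sqrt q\}$ has $\gamma(\mathcal B)\le e^{-8q}$. In particular, $\gamma(\mathcal C)\ge1/2$.

By Lemma 1(c), $g$ is Lipschitz on $\mathcal C$ with constant at most
$$C\sqrt{dr}/\lambda\le Cr\epsilon\le\sqrt q.$$
Extend $g$ with this Lipschitz constant, and center it under $\gamma$. Then $\int e^{tg}d\gamma\le e^{t^2q/2}$ for all real $t$. Two applications of Cauchy–Schwarz give
$$\frac{\int_{\mathcal B\cap\mathcal C}e^g\,d\gamma}{\int_{\mathcal C}e^g\,d\gamma}\le\frac{e^q\gamma(\mathcal B)^{1/2}}{\gamma(\mathcal C)^2e^{-q/2}}\le4e^{-q}.$$

*Step 6: continuity.* Let $h(\tau)=\mathbb P(T+\tau Z\in\mathcal G(K_0))$. We have shown that $h(\tau)\ge1/2$ implies $h(\tau)\ge1-Ce^{-p/2}>3/4$. The function $h$ is continuous on $(0,1]$.

Since $T\in\mathcal G(1)$, Step 1 shows that $h(\tau)\to1$ as $\tau\to0$, provided $K_0$ is a large enough constant. Hence $h(\tau)\ge1-Ce^{-p/2}$ throughout. ∎

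From now on $K_0$ and $K_1$ are absorbed into $C$. Pointwise statements refer to $A\in\mathcal N$, with $X=\hat T$ and $N=A-X$.

### A.2 Derivative Bounds and a Comparison Lemma

Write $f=O_*(a)$ if, on $\mathcal N$ and for each fixed $k\ge0$, all $k$th derivatives of $f$ in unit directions have norm at most $C_kap^{-k/2}$. Matrices carry the spectral norm unless stated otherwise. These bounds multiply under products, and inversion preserves $O_*(1)$ when the inverse is bounded.

In this subsection we replace $\hat\sigma^2$ by a fixed $\varsigma^2\in[1/2,2]$.

*Step 1: the projection.* We use the following fact. A polynomial map of bounded degree, bounded by $a$ on a ball of radius $\varrho$, has $k$th derivative at most $C_ka\varrho^{-k}$ at the center. This follows by restricting to lines and polarizing.

For small $Y$, we have $\pi(A+Y)=\phi(\xi(Y))$, where $\xi(Y)$ is the critical point near zero of
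$$\ell(\xi,Y)=\tfrac12|\phi(\xi)-X|^2-\langle N+Y,\phi(\xi)-X\rangle.$$
By Lemma 1(b), this polynomial is $O(\lambda^2)$ for $|\xi|,|Y|\le\lambda/2$. Its Hessian in $\xi$ at the origin is $I-S\succeq I/2$. Implicit differentiation gives $\|D^k\xi(0)\|+\|D^k\pi(A)\|\le C_k\lambda^{1-k}$ for $k\ge1$. Near $A$,
$$R=D\phi\,(\nabla_\xi^2\ell)^{-1}(D\phi)^*.$$

Let $\Sigma=U\Lambda U^\top+\lambda\Pi$, and suppose $|\Sigma a|\le1$. For $|\xi|\le c\lambda$, the bounded map $D\phi(\xi)$ takes values in $\mathbb T_{\phi(\xi)}$. Lemma 1(d) gives $\|\iota_aD\phi(\xi)\|_{\rm HS}\le C\epsilon$. The polynomial fact bounds the derivatives of this map as well. Since $a^\top Ha'=\operatorname{tr}(\iota_aR\iota_{a'}^*)$, we obtain
$$\iota_aR=O_*(\epsilon)\ \text{in HS norm},\qquad \Sigma^{-1}H\Sigma^{-1}=O_*(\epsilon^2).\tag{A.4}$$

*Step 2: the coordinates.* Step 1 gives $M-V^\top=O_*(\epsilon)$ and $W=O_*(\sqrt p)$. It also gives $DW=O_*(1)$ in operator norm, as a map between Frobenius spaces.

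Put $W_0=\Pi Z_1V$. We have $DW[Y]=\Pi(RY)_1M^++\Pi X_1D(M^+)[Y]$ and $(P_{\mathbb T}Y)_1M^+=Y_1M^+$. Hence $\|D(W-W_0)\|\le C\epsilon$. Because $\chi(W-W_0)$ is odd under the mode-1 reflection, the Poincaré inequality yields
$$\mathbb E\,\chi^2|(W-W_0)\Lambda^{-2}|^2\le C(\epsilon^2+e^{-cp})s^2.\tag{A.5}$$

From $X_1=(U\Lambda+W)M$,
$$X_1^+\Sigma=M^+(I+\Lambda^{-2}W^\top W)^{-1}(U^\top+\lambda\Lambda^{-2}W^\top)=O_*(1).$$
So (A.4) implies $\Gamma=O_*(\epsilon^2)$.

*Step 3: the field $v=\Pi w$.* The same factorization gives
$$v=W\Lambda^{-2}\Psi M,\qquad \Psi=(I+W^\top W\Lambda^{-2})^{-1}M^{+\top}(I-\Gamma)^{-1}M^+=I+O_*(\epsilon).\tag{A.6}$$
Thus $v=O_*(s)$ in Frobenius norm. Its Jacobian is
$$Dv=(DW)\Lambda^{-2}\Psi M+W\Lambda^{-2}(D\Psi)M+W\Lambda^{-2}\Psi(DM).$$
The first term is $O_*(s)$ in HS norm. For a unit vector $a$, both $a^\top D\Psi$ and $a^\top DM$ are $O_*(\epsilon)$ in HS norm. For the former, use that it takes values in $\mathbb R^{r_1}$ with $r_1\le p$. For the latter, use (A.4). So the last two terms are $O_*(\epsilon s)$ in HS norm.

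With $v_0=W_0\Lambda^{-2}V^\top$, we conclude that
$$Dv=O_*(s)\ \text{in HS norm},\qquad \|Dv-Dv_0\|_{\rm HS}\le C\epsilon s.\tag{A.7}$$

For the next lemma, abbreviate $X_1,P_1,Q_1$ to $X,P,Q$. Put $J=X^+w$, and define $\mathsf JY=P^\perp Y_1J$, an operator supported on $\mathbb T_1$.

**Lemma 3.** We have
$$\hat\mu=\varsigma^2\{n\operatorname{tr}J+\operatorname{tr}(\mathsf JSRS)\}=\varsigma^2n|X^+|^2(1+O(\epsilon^2)).\tag{A.8}$$
For every $U'$, with $\theta=\|\sin\Theta(\hat U_1,U')\|$,
$$|\delta(U')-L'+\hat\mu|\le Crm\theta(\theta+\epsilon)+Cr\|\Pi'X^{+\top}\|_*\Big(\frac{\epsilon^2}{\sqrt p}+\frac{\theta+\epsilon}\lambda\Big),\tag{A.9}$$
$$\sqrt{\Omega(U')_+}\le C\sqrt p\,m+C|\Pi'X^{+\top}|.\tag{A.10}$$

*Proof.* Let $B=X^{+\top}(I-\Gamma)^{-1}X^+$. Then $w=XJ=BX$ and $\|J\|_*+\|B\|_*\le Cm$. Differentiate these two expressions for $w$, and also $X^\top w=Q(I-\Gamma)^{-1}$. With $\dot X=(RY)_1$, this gives
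$$Dw[Y]=P^\perp\dot XJ+B\dot X+X^{+\top}\Xi[Y],\tag{A.11}$$
$$\Xi[Y]=Q\,D\{(I-\Gamma)^{-1}\}[Y]\,Q-Q\dot X^\top w-w^\top\dot XQ.$$
Here $\Xi=Q\Xi Q$, and
$$\|\Xi[Y]\|\le C\epsilon^2|Y|/\sqrt p+C|P\dot X|/\lambda.$$
It follows that $\hat\mu=\varsigma^2\operatorname{tr}(\mathsf JR)$. The diagonal blocks of $S$ vanish and $\|\mathsf J\|_*=n\|J\|_*$, which proves (A.8).

If $G'=QG'Q$, the map $Y\mapsto GY_1G'$ takes values in $\mathbb T$. Therefore
$$\operatorname{tr}\{Y\mapsto G(RY)_1G'\}=\operatorname{tr}G\operatorname{tr}G'+O(\epsilon\|G\|_*\|G'\|_*).\tag{A.12}$$
We now multiply each term of (A.11) by $\varsigma^2\Pi'$ and take its trace.

The first term gives $\hat\mu+O(rm\theta(\theta+\epsilon))$, by (A.12) with $G=(I-\Pi')P^\perp$ and $G'=J$.

In the second term, split $\Pi'B=P\Pi'B+P^\perp\Pi'B$. The first part gives $\varsigma^2\operatorname{tr}(P\Pi'BH)$, and we have the exact identity
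$$\langle X,\Pi'w\rangle-\varsigma^2\operatorname{tr}(P\Pi'BH)=\operatorname{tr}\{\Pi'X^{+\top}(I-\Gamma)^{-1}(I-\Gamma)X^\top\}=L'.$$
For the second part, project the output onto $\mathbb T$. Then apply (A.12) with $G=P^\perp\Pi'B$ and $G'=Q$. Since $\operatorname{tr}G=0$, the result is $O(rm\theta\epsilon)$.

For the third term, take an SVD $\Pi'X^{+\top}=\sum_a\eta_af_ag_a^\top$, with $(g_a)$ completed to an orthonormal basis of the range of $Q$. The trace is $\varsigma^2\sum_{a,b}\eta_a\,g_a^\top\Xi[f_ag_b^\top]g_b$. The direction $f_ag_b^\top$ is tangent and $|Pf_a|\le\theta$ when $\eta_a>0$. So $|P\dot X|\le\theta+C\epsilon$ in this direction. This proves (A.9).

Finally, $|\Pi'w|\le C|\Pi'X^{+\top}|$. After multiplication by $\Pi'$, the three terms of (A.11) have HS norms at most
$$C\sqrt p\,m,\qquad C\epsilon|\Pi'X^{+\top}|,\qquad C\sqrt{r/p}\,|\Pi'X^{+\top}|.$$
The middle bound uses (A.4). This proves (A.10). ∎

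For $U'=U$, we have $\theta\le C\epsilon$ and $\|\Pi X^{+\top}\|_*\le C\sqrt p\,m$. Hence
$$|\delta(U)-L+\hat\mu|\le Cr\epsilon^2m.\tag{A.13}$$
Moreover, $v$ is tangent and orthogonal to $T$, so $\langle X,v\rangle=\langle A,v\rangle=\langle Z,v\rangle$. Thus $\delta(U)=\boldsymbol\delta(v)$ when $\varsigma=1$.

### A.3 Proof of Theorem 1

Uniqueness and the spectral-norm bound follow from Proposition 2 and (A.1).

We always have $|\hat T-T|\le2|Z|$, and so $L\le4|Z|^2\|\Lambda^{-2}\|$. Replacing $L$ by $\chi L$ therefore changes the mean and the standard deviation by $O(e^{-cp}s)$.

*Step 1: the variance.* On $\mathcal N$, $L=r_1-\operatorname{tr}(I+W^\top W\Lambda^{-2})^{-1}$. Hence
$$\nabla L=2(DW)^*\big[W\Lambda^{-2}(I+W^\top W\Lambda^{-2})^{-2}\big]=O_*(s).\tag{A.14}$$
The variable $L_0=|W_0\Lambda^{-1}|^2$ has variance $s^2$ and gradient $2v_0$. By (A.5), (A.14) and the Poincaré inequality,
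$$\operatorname{Var}(\chi L-L_0)\le C(\epsilon^2+e^{-cp})s^2.$$
This gives the claim about the variance.

*Step 2: normality.* Chatterjee's inequality [7, Theorem 2.2] applies to a $C^2$ function $f$ of a standard Gaussian vector with finite fourth moment. It bounds the total variation distance between $f$ and the normal law with the same mean and variance by
$$2\sqrt5\,(\mathbb E|\nabla f|^4)^{1/4}(\mathbb E\|\nabla^2f\|^4)^{1/4}/\operatorname{Var}f.$$
For $f=\chi L$, (A.14) bounds the two moment factors by $Cs$ and $Cs/\sqrt p$. By Step 1, $\operatorname{Var}f\ge s^2/4$. The distance is at most $C/\sqrt p$.

*Step 3: the mean.* Take $\varsigma=1$. Stein's identity and (A.13) give
$$\mathbb EL=\mathbb E\chi\hat\mu+O(r\epsilon^2m+e^{-cp}s).\tag{A.15}$$
Also,
$$|X_1^+|^2=\operatorname{tr}\{(\Lambda^2+W^\top W)^{-1}(MM^\top)^{-1}\}=m-2\operatorname{tr}\{\Lambda^{-2}(M-V^\top)V\}+O(\epsilon^2m).$$
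By (A.3), the linear term has expectation $O((\epsilon^2+e^{-cp})m)$ after multiplication by $\chi$. Together with (A.8), this proves the claim about the mean. ∎

### A.4 Proofs of Proposition 1 and Theorem 2

**Proof of Proposition 1.** Let $F_j$ be the current projectors, and put
$$\theta=\max_j\|F_j-P_j\|,\qquad \rho=\max_j|F_j^\perp X_j|,$$
$$\mathsf F=F_2\otimes F_3,\qquad \beta^2=\sum_{j=2,3}|P_j^\perp F_j|^2,\qquad \eta=|N_1\mathsf FQ_1|.$$
Suppose that $\theta$ and $\epsilon\beta$ are small. Then $|x^\top X_1\mathsf F|\ge|x^\top X_1|/2$ for all $x$. By Lemma 1(a),
$$\|N_1\mathsf F\|\le C\sqrt q(1+\beta)\le\lambda/8,\qquad |P_1N_1\mathsf F|\le C\sqrt q\,\beta.$$

Let $Q'$ project onto the row space of $X_1\mathsf F$, so that $|N_1\mathsf FQ'|\le2\eta$. Let $\tilde F_1$ and $\tilde Q$ be the leading left and right singular projectors of $A_1\mathsf F$, of rank $r_1$.

Wedin's theorem [15] bounds the Frobenius sin Θ distance by the norms of the two residuals divided by the singular value gap. Here the residuals are $N_1\mathsf FQ'$ and $P_1N_1\mathsf F$, and the gap is at least $\lambda/8$. So $|\tilde Q^\perp Q'|\le C(\eta+\sqrt q\beta)/\lambda$. Now
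$$\tilde F_1^\perp X_1\mathsf F=\tilde F_1^\perp A_1\mathsf F\tilde Q^\perp Q'-\tilde F_1^\perp N_1\mathsf FQ',\qquad \|\tilde F_1^\perp A_1\mathsf F\|\le\lambda/8.$$
It follows that
$$|\tilde F_1^\perp X_1|\le C(\eta+\sqrt q\,\beta).\tag{A.16}$$

Put $\Delta_j=-F_j^\perp P_j$. Since $N_1Q_1=0$,
$$N_1\mathsf FQ_1=N_1(\Delta_2\otimes P_3+P_2\otimes\Delta_3+\Delta_2\otimes\Delta_3)Q_1.$$
Each of these three matrices has rank at most $r$. Lemma 1(a) therefore gives $\eta\le C\sqrt{qr}\,\theta$. Also $\beta\le\sqrt{2r}\,\theta$. Hence $\rho_1\le C\sqrt{qr}\,\theta_0$, which is a small multiple of $\lambda$.

For later steps, assume $0<\rho\le c\lambda$. Then $\theta,\beta\le C\rho/\lambda$. Take any $\Delta_1=\Delta_1P_1$ with $|\Delta_1X_1|\le1$. By Lemma 1(b), the multi-affine function
$$(t_1,t_2,t_3)\mapsto\langle N,(I+t_1\Delta_1,I+t_2\Delta_2,I+t_3\Delta_3)\cdot X\rangle$$
is $O(\epsilon\lambda^2)$ for $|t_1|\le\lambda$ and $|t_2|,|t_3|\le\lambda/\rho$. Its coefficient of $t_1$ vanishes. Averaging over signs bounds its coefficients of $t_1t_2$, $t_1t_3$ and $t_1t_2t_3$ by $C\epsilon\rho$.

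The supremum over $\Delta_1$ of the sum of these coefficients is $\eta$. Thus (A.16) gives $\rho_{t+1}\le C\epsilon\rho_t$. ∎

**Proof of Theorem 2(a).** We may assume $\epsilon^2\sqrt{pr}\le c$, since otherwise the bound is trivial. With probability at least $1-Ce^{-cp}$, we have $\theta_0\le C\sqrt p/\lambda$. Proposition 1 then gives $\rho_t\le C\epsilon^2\sqrt{pr}\le1$ for $t\ge2$.

With $\Delta_1=-F_1^\perp P_1$, we have $F_1-P_1=\Delta_1+\Delta_1^\top+(F_1-P_1)^2$. Therefore
$$|L^{(t)}-L|\le2\rho_t|\Pi X_1^{+\top}|+2\rho_t^2\|X_1^+\|^2\le Cs\rho_t.$$
Now apply Theorem 1, using $\mu/s\le C\sqrt{pr}$ and $\epsilon\le p^{-1/2}+\epsilon^2\sqrt p$. ∎

**Proof of Theorem 2(b).** Here $d\asymp pr$, and all nonzero singular values of the $X_j$ are $\lambda(1+O(\epsilon))$. We estimate the two terms of (A.8), with $\varsigma=1$.

The convex function $|\pi(A)|^2=\max_F|F\cdot A|^2$, where $F_j$ ranges over projectors of rank $r_j$, has subgradient $2\pi(A)$. By Stein's identity and Proposition 2 at each level $\tau$,
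$$\mathbb E|X|^2-r\lambda^2=2\int_0^1\mathbb E\langle\pi(T+\tau Z)-T,Z\rangle\,d\tau=d(1+O(\epsilon))+O(e^{-cp}).$$

The inequality $1/x\ge2/\lambda^2-x/\lambda^4$ gives $|X_1^+|^2\ge\lambda^{-4}(2r\lambda^2-|X|^2)$. Furthermore,
$$\operatorname{tr}J-|X_1^+|^2=\lambda^{-4}\operatorname{tr}(P_1H)(1+O(\epsilon))=\lambda^{-4}(d-nr)(1+O(\epsilon)).$$
Combining these,
$$\mathbb E\chi\operatorname{tr}J\ge r\lambda^{-2}-(n+C\epsilon p)r\lambda^{-4}-Ce^{-cp}\lambda^{-2}.\tag{A.17}$$

Next, $\operatorname{tr}(\mathsf JSRS)=\lambda^{-2}\|SP_{\mathbb T_1}\|_{\rm HS}^2(1+O(\epsilon))$. By (A.18) below, the $(1,2)$ block of $S$ has squared HS norm
$$\lambda^{-2}|(P_1^\perp,P_2^\perp,P_3)\cdot N|^2(1+O(\epsilon)).$$
With probability at least $1-Ce^{-cp}$, the least singular value of $Z_3$ is at least $p-2\sqrt p$, and the tensor spectral norm of $Z$ is at most $C\sqrt p$. On this event,
$$|Z\times_3P_3|^2\ge r(p-2\sqrt p)^2,\qquad |Z\times_jP_j\times_3P_3|^2\le Cr^2p\quad(j=1,2).$$
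By (A.1), $|P_1^\perp T_1|^2\le Cpr$. Hence $|(P_1^\perp,P_2^\perp,P_3)\cdot N|^2\ge0.95n^2r$. The $(1,3)$ block is treated in the same way, so
$$\operatorname{tr}(\mathsf JSRS)\ge1.8n^2r\lambda^{-4}.$$

Together with (A.15) and (A.17), this gives
$$(\mathbb EL-\mu)/s\ge cp^{3/2}r^{1/2}/\lambda^2-Ce^{-cp}.$$
Evaluating $\mathbb P(L\le\mu)$ by Theorem 1 finishes the proof. ∎

### A.5 Proof of Theorem 3

*Step 1: known variance.* Take $\varsigma=1$ and write $\Omega=\Omega(U)$. By (A.6) and (A.7), $\Omega=O_*(s^2)$.

We have $\operatorname{tr}\{(Dv_0)^2\}=\mathbb E|v_0|^2=s^2/2$ and $\operatorname{Var}|v_0|^2\le Cs^4/p$. So (A.5)–(A.7) give
$$\Omega\ge s^2/4\ \text{ on }\mathcal N,\qquad \mathbb E\chi|\Omega/s^2-1|\le C(\epsilon+p^{-1/2}).$$

Put $\tilde v=\chi v$, $\tilde\delta=\boldsymbol\delta(\tilde v)$ and $u=D\tilde v[\tilde v]$. Direct differentiation gives
$$D\tilde\delta[\tilde v]=|\tilde v|^2+\operatorname{tr}\{(D\tilde v)^2\}+\boldsymbol\delta(u).$$
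Where $\chi$ is locally 1, (A.6) and (A.7) imply $|u|+\|Du\|_{\rm HS}\le Cs^2/\sqrt p$. Stein's second identity then yields $\mathbb E\boldsymbol\delta(u)^2\le Cs^4/p$ and $\mathbb E\tilde\delta^2\le Cs^2$.

Let $\omega$ be either $(\chi\Omega+(1-\chi)s^2)^{1/2}$ or the constant $s$. In both cases $\omega\ge s/2$ and $\mathbb E(D\omega[\tilde v])^2\le Cs^4/p$. For $\zeta=\tilde\delta/\omega$ and $f\in C^1$ with $|f|,|f'|\le2$,
$$\mathbb E\,\zeta f(\zeta)=\mathbb E\Big[f'(\zeta)\frac{D\tilde\delta[\tilde v]}{\omega^2}-\{f(\zeta)+\zeta f'(\zeta)\}\frac{D\omega[\tilde v]}{\omega^2}\Big].$$
Stein's lemma bounds $d_K(\zeta)$ by the supremum of $|\mathbb E[f'(\zeta)-\zeta f(\zeta)]|$ over such $f$. Thus
$$d_K(\zeta)\le2\,\mathbb E\chi|\Omega/\omega^2-1|+C/\sqrt p.$$
The first choice of $\omega$ proves (a) for known variance. The second gives $d_K(\delta(U)/s)\le C(\epsilon+p^{-1/2})$.

*Step 2: estimated variance.* Let $F_j$ project onto the joint column space of $X_j$ and $T_j$. The least squares inequality gives $|X-T|\le2|F\cdot Z|$. By Lemma 2 at $T$, this is at most $C\sqrt{rq}$ with probability at least $1-Ce^{-cp}$.

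By Lemma 1(b), $\big||Z|^2-|N|^2\big|\le C|X-T|^2$. A chi-squared tail bound now shows that
$$|\hat\sigma^2-1|\le Cp^{-3/2}\sqrt{\log p}$$
with probability at least $1-C/p$.

The derivative of $v$ in $\varsigma^2$ is $W\Lambda^{-2}\Psi'M$ with $\Psi'=O_*(\epsilon)$. So it and its Jacobian are also $O_*(s)$, in the Frobenius and HS norms. Both Jacobians have rank at most $Cpr$, and $|\Pi X_1|\le C\sqrt{pr}$. Hence
$$|\partial_{\varsigma^2}\delta(U)|\le Cs\sqrt{pr},\qquad |\partial_{\varsigma^2}\Omega|\le Cs^2.$$
Substituting $\hat\sigma$ therefore changes $\delta(U)/s$ and $\Omega/s^2$ by $O(p^{-1/2})$. This proves (a).

Part (c) follows from Step 1, (A.13), the bound $m\le Cs\sqrt{r/p}$, and $\hat s/s=1+O(\epsilon+p^{-1/2})$.

*Step 3: shape of the region.* We have
$$\|\Pi'X_1^{+\top}\|_*\le|\Pi'P_1|\,|X_1^+|\le C\sqrt{L'm}.$$
Since $r\le\sqrt p$, Lemma 3 bounds the left side of (b) by
$$C(\sqrt p\,m+\sqrt{L'm})\le C(L'+pm)/\sqrt p.$$
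By (A.8), $\hat\mu\asymp pm$. This proves (b). Corollary 1 follows directly from (a)–(c). ∎

### A.6 Proofs of Supporting Lemmas

**Proof of Lemma 1.** (a) Splitting each $F_j$ into two orthogonal pieces, we may assume that its rank is at most $r$. Let $E_j(t)$ be the spectral projector of $P_j^\perp F_jP_j^\perp$ on $(t,1]$. Then
$$F_j\preceq2P_j+2P_j^\perp F_jP_j^\perp=2\int_0^1(P_j+E_j(t))\,dt,\qquad \int_0^1\operatorname{rank}E_j(t)\,dt=|P_j^\perp F_j|^2.$$
Take the tensor product of these three inequalities, and use $P\cdot N=0$.

(b) Let $\rho=|X'-X|$, and choose projectors $F_j$ of rank $r_j$ with $F\cdot X'=X'$. Principal vectors give orthonormal bases $u_{j,i}$ of the range of $P_j$, and $\alpha_{j,i}u_{j,i}+\beta_{j,i}e_{j,i}$ of the range of $F_j$. Here $\alpha_{j,i},\beta_{j,i}\ge0$. The $e_{j,i}$ with $\beta_{j,i}>0$ are orthonormal in $\ker P_j$, and we set the others to zero.

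Let $G$ and $G'$ be the coordinates of $X$ and $X'$ in these bases. For a multi-index $\mathbf i$, abbreviate $\alpha_{j,i_j}$ and $\beta_{j,i_j}$ to $\alpha_j$ and $\beta_j$. Projecting $X'-X$ by $F_j^\perp$, by $P_j^\perp$ and by $P$ gives, respectively,
$$\sum_i\beta_{j,i}^2\le\frac{\rho^2}{\lambda_X^2},\qquad \sum_{\mathbf i}(\beta_jG'_{\mathbf i})^2\le\rho^2,\qquad \sum_{\mathbf i}(\alpha_1\alpha_2\alpha_3G'_{\mathbf i}-G_{\mathbf i})^2\le\rho^2.$$

For nonempty $I\subset\{1,2,3\}$, let $N^I_{\mathbf i}$ be the coordinate of $N$ along $e_{j,i_j}$ in the modes $j\in I$ and along $u_{j,i_j}$ in the other modes. Integrating over level sets,
$$\sum_{\mathbf i}(N^I_{\mathbf i})^2\min_{j\in I}\beta_j^2\le[N]_X^2\int_0^1\sum_j\#\{i:\beta_{j,i}^2>t\}\,dt\le\frac{3[N]_X^2\rho^2}{\lambda_X^2}.$$

Now expand
$$\langle N,X'\rangle=\sum_I\sum_{\mathbf i}N^I_{\mathbf i}G'_{\mathbf i}\prod_{j\in I}\beta_j\prod_{j\notin I}\alpha_j.$$
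If $|I|\ge2$, bound the product by $\min_{j\in I}\beta_j\cdot\max_j\beta_j$ and apply Cauchy–Schwarz.

If $I=\{1\}$, normality of $N$ gives $\sum_{\mathbf i}N^I_{\mathbf i}\beta_1G_{\mathbf i}=0$. Subtract this sum, and use
$$|\alpha_2\alpha_3G'_{\mathbf i}-G_{\mathbf i}|\le|\alpha_1\alpha_2\alpha_3G'_{\mathbf i}-G_{\mathbf i}|+\beta_1|G'_{\mathbf i}|$$
before applying Cauchy–Schwarz. The other singletons are symmetric. Each $I$ contributes at most $C[N]_X\rho^2/\lambda_X$.

(c) The operator norm bound follows from (b) with $X'=\phi(\xi)$ and $\xi\to0$.

For the HS bound, let $u_{j,a}$ and $\sigma_{j,a}$ be the left singular vectors and nonzero singular values of $X_j$. An orthonormal basis of $\mathbb T_j$ consists of the tensors $X\times_j(eu_{j,a}^\top/\sigma_{j,a})$, where $e$ runs over an orthonormal basis of $\ker P_j$. In these bases, the $(1,2)$ block of $S$ has entries
$$\frac{\langle N(e,e',\cdot),\,X(u_{1,a},u_{2,b},\cdot)\rangle}{\sigma_{1,a}\sigma_{2,b}}.\tag{A.18}$$
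Their squares sum to at most $r|N|^2/\lambda_X^2$.

The $(0,1)$ block has entries $\mathbf 1_{a=a'}N(e,u_{2,b},u_{3,c})/\sigma_{1,a}$, and the same bound holds. The remaining blocks are symmetric.

(d) Sum $|\iota_a\xi|^2$ over the same bases. The spaces $\mathbb T_0$ and $\mathbb T_1$ contribute $r_2r_3|P_1a|^2$ and $r_1|P_1^\perp a|^2$. Each of $\mathbb T_2$ and $\mathbb T_3$ contributes at most $p|X_1^\top a|^2/\lambda_X^2$. ∎

**Proof of Lemma 2.** Fix the ranks $k_j$ of the $E_j$, and put $k=\sum_jk_j$. The tensor $(P+E)\cdot Z-P\cdot Z$ splits into seven blocks.

The norm of each block is at most a supremum of $\langle Z,(B_1,B_2,B_3)\cdot G\rangle$. Here $|G|\le1$, and each $B_j$ is either a fixed orthonormal basis of the range of $P_j$ or a $p_j\times k_j$ matrix of norm at most 1. This is a multilinear form on at most four unit balls, of total dimension at most $qk$.

Passing to $1/8$-nets costs a factor 2 and leaves at most $17^{qk}$ Gaussian variables of variance at most 1. So the supremum exceeds $C\sqrt{qk}$ with probability at most $e^{-10qk}$. Summing over the blocks and the ranks shows that $[Z]_X$ has median at most $C\sqrt q$. By (3.1) it is 1-Lipschitz, and Gaussian concentration completes the proof. ∎
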